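\documentclass{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage{hyperref}

\DeclareMathOperator{\rdet}{rdet}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathbb C}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{Lem}{Lemma}

\title{The argument shift method in unitary representations of $GL_d(\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The iterated quasi-derivations of central elements generate a commutative subalgebra $\cA_\xi$ of $U\gl_d$, whose spectrum is well understood in finite dimensional representations. We prove a spectral theorem for $\cA_\xi$ in infinite dimensional unitary representations of $GL_d(\C)$, for all $d$. If $\xi$ is regular semisimple and the representation is induced from a unitary character of a parabolic subgroup (for example, if it is tempered), then each weight space has an orthonormal basis of joint eigenvectors. The spectrum is discrete, has finite multiplicities, and consists of differential operators with real monodromy. The proof shifts the argument by orbital measures, which gives a commuting family of compact operators.
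\end{abstract}

\section{Introduction}
Let $\xi$ be a diagonal $d\times d$ matrix with pairwise distinct entries $\xi_1,\dots,\xi_d$. By the theorem of Mishchenko and Fomenko \cite{MiFo}, the derivatives of invariant polynomials along $\xi$ generate a Poisson commutative subalgebra of $S\gl_d$. Vinberg \cite{Vin} asked for a commutative lift of this subalgebra to $U\gl_d$. Such a lift, the \textit{quantum argument shift algebra} $\cA_\xi$, now has several constructions \cite{Tar,Ryb,CT,FFT}. The one closest to the classical recipe is due to Ikeda and Sharygin \cite{IS}. They proved that the iterated quasi-derivations $\hat\partial_\xi^pf$ of central elements $f$ commute, and by \cite{IMS} these elements generate $\cA_\xi$.

One constructs a commuting family in order to diagonalise it. In finite dimensional representations this was done by Feigin, Frenkel and Rybnikov \cite{FFR}: for real $\xi$ the spectrum of $\cA_\xi$ is simple and is described by opers without monodromy. In an infinite dimensional unitary representation the operators are unbounded, and commutation in $U\gl_d$ does not by itself give a joint spectral decomposition, as Nelson's example shows \cite{Nel}. The usual remedy is an elliptic element in the family. Here there is none, because the symbols of the generators all vanish on strictly upper triangular matrices. So it is not clear in advance that the argument shift method defines a quantum integrable system in the Hilbert space sense. We show that it does.

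Let $\pi$ be the representation of $GL_d(\C)$ induced from a unitary character of a parabolic subgroup $P$. Every irreducible tempered representation is of this form, with $P$ a Borel subgroup. The algebra $U\gl_d$ acts in $\pi$ by holomorphic differential operators on $GL_d(\C)/P$, and a second copy acts by antiholomorphic ones. Let $\cG$ be the commutative algebra generated by the two copies of $\cA_\xi$. It is closed under taking formal adjoints $S\mapsto S^*$, and it commutes with the diagonal torus $T$.

The space of $\pi$ is a direct integral of \textit{weight spaces} $\pi_\theta$, where $\theta$ runs over the unitary characters of $T$ that extend the central character. The space $\pi_\theta$ consists of the sections of weight $\theta$ that are square integrable on $T\backslash GL_d(\C)/P$. Let $n$ be the size of the largest block of $P$ and put $r=d-n$. We assume that $r\ge2$, which is exactly the case when $\pi_\theta$ is infinite dimensional.

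\begin{thm}\label{thm:main}
For all $\xi$, $\pi$ and $\theta$ as above there are an orthonormal basis $e_1,e_2,\dots$ of $\pi_\theta$ and characters $\chi_1,\chi_2,\dots$ of $\cG$ with the following properties.
\begin{enumerate}
\item For all $S\in\cG$ we have $Se_i=\chi_i(S)e_i$ in the sense of distributions on $GL_d(\C)/P$, and $\chi_i(S^*)=\overline{\chi_i(S)}$.
\item If $a_1,\dots,a_s$ generate $\cA_\xi$, then $\sum_k|\chi_i(a_k)|\to\infty$ as $i\to\infty$. Thus the spectrum is discrete and has finite multiplicities.
\item The Fuchsian differential operator $\cD_{\chi_i}$ of order $r$ that encodes $\chi_i$ (see section \ref{sec:dual}) has real monodromy, i.e. its monodromy representation is isomorphic to its complex conjugate.
\end{enumerate}
\end{thm}
\noindent In particular, all the operators $\hat\partial_\xi^pf$ have normal realisations in $\pi_\theta$ whose spectral projections commute. We do not prove that the spectrum is simple, or that every operator with real monodromy and the right exponents occurs.

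The idea is to shift the argument by a measure. Vectors of $\pi$ can be written as functions $\Phi(X)$ of an $r\times d$ matrix, and we consider the operators
\begin{equation}\label{eq:idea}
\Phi(X)\longmapsto\int\Phi(X\xi-MX)\,dM,
\end{equation}
where $M$ runs over a regular conjugacy class of $r\times r$ matrices. The measure is infinite, and the main difficulty is to show that these operators are bounded. They then turn out to be compact and to commute, and the $e_i$ are their joint eigenvectors. No boundary conditions have to be chosen.

The closest earlier work is the analytic Langlands correspondence of Etingof, Frenkel and Kazhdan \cite{EFK1,EFK2,EFK3}. In their language, \eqref{eq:idea} is a product of $r$ Hecke operators for $PGL_r$ on the projective line, with a line in the fibre at each $\xi_j$ and a partial flag at $\infty$. The case $r=2$ belongs to the $PGL_2$ theory of \cite{EFK2,EFK3}; for $PGL_2$ with irregular singularities see \cite{KW}. We know of no published result of this kind for $r\ge3$, which includes the principal series for every $d\ge4$.

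We borrow three ideas from \cite{EFK1,EFK2}: to bound an operator by an integral attached to three points, to get compactness from absolutely continuous convolution powers, and to pass to differential operators through an equation in the spectral parameter. The three-point bound does not apply directly here, and Lemmas \ref{lem:xi} and \ref{lem:norm} are what replaces it. Commutativity comes from the refactorisation of matrix polynomials, a device that goes back to Moser and Veselov \cite{MV}. Related Baxter operators for $SL_N(\C)$ spin chains were constructed in \cite{DM}.

Section 2 describes the weight spaces and the generators of $\cA_\xi$, and collects what we need about orbital measures and spherical functions. Section 3 contains the proof of Theorem \ref{thm:main}. Section 4 lists some observations and open questions.

\section{Definitions and preliminary results}
From now on $|z|$ stands for $z\bar z$, so that multiplication by $z$ multiplies the Lebesgue measure on $\C$ by $|z|$. The letters $c$ and $C$ denote nonzero constants that may change from line to line.

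\subsection{Weight spaces}\label{sec:weight}
Let $n,n_1,\dots,n_l$ be the sizes of the blocks of $P$, so that $n_i\le n$ and $\sum n_i=r$. Up to equivalence, $\pi$ does not depend on the order of the blocks. Twisting by a character of the determinant preserves $\cA_\xi$ (see section \ref{sec:dual}), so we assume that the inducing character is trivial on the block of size $n$.

Put $G=GL_r(\C)$, $\bar G=PGL_r(\C)$ and $K=U(r)$. Let $\tau$ be the representation of $G$ induced from the character of the remaining blocks. It acts on twisted half-densities on the variety $Y_\infty$ of flags of type $(n_1,\dots,n_l)$. Then $\pi$ acts on $\tau$-valued functions of an $r\times d$ matrix $X$ of rank $r$:
\begin{equation}\label{eq:model}
\Phi(hX)=|\det h|^{-d/2}\tau(h)\Phi(X)\quad(h\in G),\qquad \pi(g)\Phi(X)=|\det g|^{r/2}\Phi(Xg).
\end{equation}

Such a function has weight $\theta=(\theta_1,\dots,\theta_d)$ if scaling the $j$-th column by $t$ multiplies it by $\theta_j(t)|t|^{-r/2}$. Functions on $\C^r\setminus0$ with this homogeneity are twisted half-densities on $Y_j=\mathbb P^{r-1}$, and $G$ acts on them unitarily by $f(v)\mapsto|\det h|^{-1/2}f(h^{-1}v)$. Put
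\[
J=\{1,\dots,d,\infty\},\qquad Y=\prod_{j\in J}Y_j .
\]
We obtain a unitary representation $\Pi$ of $G^J$ on twisted half-densities on $Y$. The first equation in \eqref{eq:model} says that $\Phi$ is invariant under the diagonal subgroup $G\subset G^J$, whose centre acts trivially. Since $d>r$, a Zariski open subset of $Y$ is the product of $\bar G$ and a variety, which we denote by $Y/\bar G$. Thus $\pi_\theta$ is the Hilbert space $\cH$ of invariant twisted half-densities that are square integrable on $Y/\bar G$.

Let $V$ be the space of smooth twisted half-densities on $Y$. For a half-density $u$ put $\av u=\int_{\bar G}\Pi(h)u\,dh$. We normalise $dh$ so that
\begin{equation}\label{eq:av}
\langle\av u,f\rangle=\int_Yu\bar f\qquad\text{for invariant }f.
\end{equation}
Let $\Pi_0$ be the action on untwisted half-densities, so that $|\Pi(g)u|^{1/2}=\Pi_0(g)|u|^{1/2}$. To lighten the notation, \textit{for half-densities, and for the functions $F$ in section \ref{sec:smooth}, we write $|u|$ for the ordinary modulus}. Let $v_0$ be the square root of the $K^J$-invariant probability measure on $Y$, and put $\phi=\av v_0$.

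\subsection{The argument shift algebra}\label{sec:dual}
The row determinant of a matrix with noncommuting entries is $\rdet A=\sum_\sigma\sgn\sigma\,A_{1\sigma(1)}A_{2\sigma(2)}\cdots$. The algebra $\cA_\xi$ is generated by the coefficients of the differential operator
\begin{equation}\label{eq:gen}
\rdet\bigl((\partial_v-\xi_i)\delta_{ij}-e_{ji}/v\bigr)_{i,j=1}^d,
\end{equation}
where $e_{ij}$ is the standard basis of $\gl_d$; see \cite{CT} and \cite[Section 9.3]{Mol}. Conjugation by a power of $v$ shows that $\cA_\xi$ is preserved by the substitutions $e_{ij}\mapsto e_{ij}+c\,\delta_{ij}$.

Write $\partial_{aj}=\partial/\partial X_{aj}$. In the model \eqref{eq:model}, the element $e_{ji}$ acts by $\tilde e_{ji}+\frac r2\delta_{ij}$, where $\tilde e_{ji}=\sum_bX_{bj}\partial_{bi}$. We use the following identity of Mukhin, Tarasov and Varchenko \cite[Theorem 2.1 and Corollary 2.3]{MTV}: there are differential operators $B_{kl}$ in $X$ such that
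\begin{align*}
v^r\rdet\bigl((\partial_v-\xi_i)\delta_{ij}-\tilde e_{ji}/v\bigr)_{i,j=1}^d&=\sum_{k,l}B_{kl}\,v^l\partial_v^k,\\
\prod_{j=1}^d(z-\xi_j)\,\rdet\Bigl(\delta_{ab}\partial_z-\sum_{j=1}^d\frac{X_{bj}\partial_{aj}}{z-\xi_j}\Bigr)_{a,b=1}^r&=\sum_{k,l}B_{kl}\,z^k\partial_z^l.
\end{align*}

The holomorphic derivative of $\Pi$ along the matrix unit $e_{ab}$ in the $j$-th factor is $E^{(j)}_{ab}=-X_{bj}\partial_{aj}-\frac12\delta_{ab}$. Put
\begin{equation}\label{eq:D}
L_{ab}(z)=\sum_{j=1}^d\frac{E_{ab}^{(j)}}{z-\xi_j},\qquad
\cD=\rdet\bigl(\delta_{ab}\partial_z+L_{ab}(z)\bigr)=\sum_{k=0}^rS_k(z)\partial_z^{r-k}.
\end{equation}
Here $S_0=1$. The operator $\cD$ is conjugate to the second determinant above by $\prod(z-\xi_j)^{1/2}$. Hence \textit{the operators $S_k(z)$ generate the image of $\cA_\xi$}, and together with their complex conjugates $\overline{S_k(z)}$ they generate $\cG$. In particular they commute with the diagonal action of $G$. For a character $\chi$ of $\cG$ we put
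\[
\cD_\chi=\sum_{k=0}^r\chi(S_k(z))\,\partial_z^{r-k}.
\]
This is a Fuchsian operator with singular points among $\xi_1,\dots,\xi_d,\infty$.

Denote formal transposition in the variables $X$ by $t$, and in the variable $z$ by $\dagger$. Applying both changes the sign of each entry in \eqref{eq:D} and reverses the order of the factors. Since $\cD$ is invariant under the permutation matrix that reverses the order of the indices, we get
\begin{equation}\label{eq:transp}
\sum_kS_k(z)^t\,\partial_z^{r-k}=(-1)^r\cD^\dagger,\qquad \cD^\dagger=\sum_k(-\partial_z)^{r-k}\circ S_k(z).
\end{equation}
The formal adjoint of $S$ is $S^*=\overline{S^t}$, so $\cG$ is closed under $*$.

\subsection{Orbital measures}
Let $\mathfrak n$ be the space of strictly upper triangular $r\times r$ matrices. We identify $x=(x_1,\dots,x_r)$ with a diagonal matrix and define a measure $\omega_x$ on $r\times r$ matrices by
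\[
\omega_x(f)=\int_K\int_{\mathfrak n}f\bigl(h(x+N)h^{-1}\bigr)\,dN\,dh .
\]
We need three classical facts.

First, if the $x_i$ are distinct, then $\omega_x$ is a $G$-invariant measure on the conjugacy class of $x$. Write $M=UxU^{-1}$, and regard the columns $u_1,\dots,u_r$ of $U$ as points of $\mathbb P^{r-1}$. Then
\begin{equation}\label{eq:eigvec}
d\omega_x=c\prod_{i<j}|x_i-x_j|\cdot|\det U|^{-r}\,du_1\cdots du_r .
\end{equation}

Second, the Schur decomposition gives $dM=c\prod_{i<j}|x_i-x_j|\,d\omega_x\,dx$.

Third, put $\partial_i=\partial/\partial x_i$ and $\varpi=\prod_{i<j}(\partial_i-\partial_j)$. If $f$ is smooth and compactly supported, then $\omega_x(f)$ is a smooth symmetric function of $x$, and
\begin{equation}\label{eq:HC}
\varpi\bar\varpi\,\omega_x(f)\big|_{x=(z,\dots,z)}=c\,f(z\cdot1).
\end{equation}
This is the limit formula of Gelfand--Naimark and Harish-Chandra \cite{HC}. It follows from the second fact, because the Fourier transform of $\omega_x(f)$ in $x$ is the same transform of $\hat f$.

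\subsection{Averaging operators}
We call a positive measure $\mu$ on $G^J$ \textit{admissible} if it is a countable sum of finite measures and is invariant under conjugation by the diagonal subgroup. Let $\check\mu$ be its image under inversion. For an invariant half-density $f$ put
\[
W_\mu f=\int\Pi(g)f\,d\mu(g).
\]
Let $W_\mu^0$ be the same operator for $\Pi_0$. It is defined on all nonnegative invariant half-densities if we allow the value $+\infty$, and $|W_\mu f|\le W^0_\mu|f|$. Invariance of $\mu$ gives the first of the following identities:
\begin{equation}\label{eq:formal}
W_\mu\av u=\av\int\Pi(g)u\,d\mu,\qquad W_\mu W_\nu=W_{\mu*\nu},\qquad\langle W_\mu f,f'\rangle=\langle f,W_{\check\mu}f'\rangle .
\end{equation}
The second is clear. The third follows from the first and \eqref{eq:av}, since every invariant $f$ has the form $\av u$. For $W^0$ and nonnegative half-densities these identities hold by Tonelli's theorem. For $W$ they hold as soon as the operators $W^0$ involved are bounded.

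All this applies equally to any other product of flag varieties on which $\bar G$ acts generically freely.

\subsection{Spherical functions}
For a flag variety of $G$, let $v$ be the square root of its $K$-invariant probability measure, and consider the function $g\mapsto\int\Pi_0(g)v\cdot v$. It takes values in $(0,1]$. We denote it by $\Xi$ for the variety $\mathcal B$ of complete flags, by $\Psi$ for $\mathbb P^{r-1}$, and by $\Xi_\infty$ for $Y_\infty$.

We use the standard estimates \cite[Propositions 7.15 and 7.17]{Kn}. Let $\rho$ be the half-sum of positive roots and let $a$ lie in the positive chamber. Then $\Xi(a)\le C_\epsilon e^{-(1-\epsilon)\rho(\log a)}$ and $\Xi\in L^{2+\epsilon}(\bar G)$ for every $\epsilon>0$. The spherical function with a real dominant parameter $\nu$ is at most $e^{\nu(\log a)}\Xi(a)$.

\begin{Lem}\label{lem:xi}
The function $\Xi^2\Psi$ is integrable on $\bar G$. For all $g\in G^J$ we have
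\[
\Xi_\infty(g_\infty)\prod_{j=1}^d\Psi(g_j)\le C\sum_{a,b,c}\Xi(g_a)\Xi(g_b)\Psi(g_c),
\]
where the sum is over ordered triples of distinct elements of $J$.
\end{Lem}
\begin{proof}
A generic sequence of $r-1$ lines determines a complete flag. The resulting map $(\mathbb P^{r-1})^{r-1}\to\mathcal B$ is equivariant and respects the $K$-invariant measures. By the Cauchy--Schwarz inequality on the fibres, the integral $\int\sqrt{d\lambda\,d\lambda'}$ of two measures can only increase under push-forward. Hence
\begin{equation}\label{eq:psi}
\Psi^{r-1}\le\Xi .
\end{equation}
Thus $\Xi^2\Psi\le\Xi^{2+1/(r-1)}$ is integrable.

Put $\alpha=\max\bigl(0,1-\frac n{r-1}\bigr)$. We claim that $\Xi_\infty\le C\,\Xi^\alpha$, and may assume that $\alpha>0$. The function $\Xi_\infty$ is spherical, and its parameter $\nu$ is the dominant rearrangement of the half-sum of positive roots of $\prod GL_{n_i}$. If we choose $k$ coordinates of this half-sum, $k_i$ of them in the $i$-th block, their sum is at most
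\[
\frac12\sum_ik_i(n_i-k_i)\le\frac n2\sum_in_i\cdot\frac{k_i}{n_i}\Bigl(1-\frac{k_i}{n_i}\Bigr)\le\frac nr\cdot\frac{k(r-k)}2 .
\]
The last step uses concavity. So $\nu\le\frac nr\rho$ on the positive chamber. As $\frac nr<\frac n{r-1}$, the estimates quoted above prove the claim.

Now write $y_j=\Psi(g_j)$, with indices modulo $d$, and note that $d\ge3$. Consider the numbers
\[
\Xi(g_\infty)\,y_j^{r-1}y_{j+1}\qquad\text{and}\qquad y_j^{r-1}y_{j+1}^{r-1}y_{j+2},\qquad j=1,\dots,d.
\]
By \eqref{eq:psi}, each is bounded by a term on the right hand side of the lemma. Give the first $d$ numbers the weight $\alpha/d$ and the others the weight $(1-\alpha)/d$. Their geometric mean is then $\Xi(g_\infty)^\alpha\prod_jy_j^{s/d}$, where $s=2r-1-\alpha(r-1)\le r+n=d$. Since $y_j\le1$, this mean is at least $\Xi(g_\infty)^\alpha\prod_jy_j$. It is also at most the sum of the numbers.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
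Let $\Omega=(\C\setminus\{\xi_1,\dots,\xi_d\})^r$, and let $\Omega'\subset\Omega$ be the set of points with distinct coordinates. For an $r\times r$ matrix $M$ put
\[
\gamma(M)=(\xi_1-M,\dots,\xi_d-M,1).
\]
For $x\in\Omega'$ the measure $\mu_x=\gamma_*\omega_x$ on $G^J$ is admissible, and we define
\[
Q(x)=W_{\mu_x}.
\]
Up to a constant factor, the adjoint of $Q(x)$ is the operator \eqref{eq:idea}. We first prove the following statement, and then show that the joint eigenvectors have the required properties.

\begin{thm}\label{thm:Q}
The operators $Q(x)$, $x\in\Omega'$, are compact normal operators in $\cH$. They commute with each other and have no common kernel.
\end{thm}

\subsection{Boundedness}
Fix distinct $a,b,c\in J$, and let $G^J$ act on $Y^0=\mathcal B\times\mathcal B\times\mathbb P^{r-1}$ through the factors $a,b,c$. The group $\bar G$ has an open orbit in $Y^0$, with trivial stabiliser. So there is a positive invariant half-density $f_0$ on $Y^0$, unique up to a scalar. For an admissible $\mu$ we therefore have
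\[
W^0_\mu f_0=m_{abc}(\mu)f_0,\qquad m_{abc}(\mu)\in[0,\infty].
\]
By \eqref{eq:formal}, $m_{abc}$ is multiplicative under convolution and $m_{abc}(\check\mu)=m_{abc}(\mu)$. Evaluating $W^0_{\check\mu}f_0$ at a point $y_0$ of the open orbit gives
\begin{equation}\label{eq:w}
m_{abc}(\mu)=\int w\,d\mu,\qquad w(g)=\frac{(\Pi_0(g)^{-1}f_0)(y_0)}{f_0(y_0)}\in(0,\infty].
\end{equation}
Let $m(\mu)$ be the maximum of $m_{abc}(\mu)$ over all triples.

The variety $Y$ need not map to $Y^0$, so we cannot compare the two operators directly. We compare their moments.

\begin{Lem}\label{lem:norm}
The half-density $\phi$ is square integrable on $Y/\bar G$. For every admissible $\mu$ we have $\|W_\mu\|\le\|W^0_\mu\|\le2m(\mu)$.
\end{Lem}
\begin{proof}
For an admissible $\nu$, formulas \eqref{eq:av} and \eqref{eq:formal} give
\[
\langle W_\nu^0\phi,\phi\rangle=\int\!\int_{\bar G}\Xi_\infty(hg_\infty)\prod_{j=1}^d\Psi(hg_j)\,dh\,d\nu(g).
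\]
On $Y^0$ the counterpart of $\phi$ is a multiple of $f_0$, and the same computation gives
\[
\int\!\int_{\bar G}\Xi(hg_a)\Xi(hg_b)\Psi(hg_c)\,dh\,d\nu(g)=m_{abc}(\nu)\int_{\bar G}\Xi^2\Psi .
\]
By Lemma \ref{lem:xi}, $\langle W^0_\nu\phi,\phi\rangle\le C\,m(\nu)$, with $C$ independent of $\nu$. Taking the unit mass at the identity for $\nu$, we see that $\phi$ is square integrable.

Now put $W=W^0_{\mu+\check\mu}$ and let $\lambda>2m(\mu)$. We have shown that $\langle W^k\phi,\phi\rangle\le C(2m(\mu))^k$. Hence $\psi=\sum_{k\ge0}\lambda^{-k}W^k\phi$ is finite almost everywhere. It is positive and satisfies $W\psi\le\lambda\psi$. For $f\ge0$ the Cauchy--Schwarz inequality gives $(Wf)^2\le W\psi\cdot W(f^2/\psi)$. Since $W$ is symmetric,
\[
\|Wf\|^2\le\lambda\langle\psi,W(f^2/\psi)\rangle=\lambda\langle W\psi,f^2/\psi\rangle\le\lambda^2\|f\|^2 .
\]
Finally, $|W_\mu f|\le W_\mu^0|f|\le W|f|$.
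\end{proof}

Every $u\in V$ satisfies $|u|\le Cv_0$, so $\av$ maps $V$ into $\cH$. Also every $e\in\cH$ is integrable against $v_0$. By \eqref{eq:av}, the subspace $\av V$ is dense in $\cH$.

\begin{Lem}\label{lem:rigid}
The function $m(\mu_x)$ is bounded on the intersection of $\Omega'$ with any compact subset of $\Omega$.
\end{Lem}
\begin{proof}
In this proof $c(x)$ denotes various positive continuous functions on $\Omega$. We write $\xi_\infty=\infty$ and read $\infty-M$ as $1$.

Let $\sigma$ be the fractional linear map that sends $\xi_a,\xi_b,\xi_c$ to $0,\infty,1$. Up to scalars, the matrices $\xi_j-M$ and $\sigma(\xi_j)-\sigma(M)$ differ by a left factor that does not depend on $j$, and such a factor does not change $w$. Moreover $\sigma_*\omega_x=c(x)\omega_{\sigma(x)}$, because the Jacobian in $N$ is $\prod_{i<j}|\sigma(x_i)-\sigma(x_j)|/|x_i-x_j|$. So we may assume that $(g_a,g_b,g_c)=(-M,1,1-M)$ and that the $x_i$ stay in a compact subset of $\C\setminus\{0,1\}$.

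Describe a point of $Y^0$ by the Pl\"ucker vectors $A_k,B_k\in\Lambda^k\C^r$ of the two flags and a vector $v$, with $A_0=B_0=1$. Then
\[
f_0=\prod_{k=1}^{r-1}|A_k\wedge B_{r-k}|^{-1/2}\prod_{k=1}^r|A_{k-1}\wedge v\wedge B_{r-k}|^{-1/2}.
\]
Indeed, this expression is $SL_r$-invariant, and it has the homogeneity of a half-density: degree $-1$ in each $A_k$ and $B_k$, and degree $-r/2$ in $v$.

Let $\varepsilon_1,\dots,\varepsilon_r$ be the standard basis of $\C^r$. For $y_0$ take $A_k=\varepsilon_1\wedge\dots\wedge\varepsilon_k$, $B_{r-k}=\varepsilon_{k+1}\wedge\dots\wedge\varepsilon_r$ and $v=\mathbf 1=\sum\varepsilon_i$. We get $w=c(x)\prod|\Delta_k|^{-1/2}\prod|\Delta'_k|^{-1/2}$, where
\begin{align*}
\Delta_k&=\det(M\varepsilon_1,\dots,M\varepsilon_k,\varepsilon_{k+1},\dots,\varepsilon_r),\\
\Delta'_k&=\det(M\varepsilon_1,\dots,M\varepsilon_{k-1},(1-M)\mathbf 1,\varepsilon_{k+1},\dots,\varepsilon_r).
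\end{align*}

Extend the eigenvector $u_i=(u_i(1),\dots,u_i(r))$ of $M$ to a sequence by the rule $u_i(j+r)=x_iu_i(j)$. For sequences $f_1,\dots,f_s$ let $C_j(f_1,\dots,f_s)=\det(f_q(j+p-1))_{p,q=1}^s$ be their Casoratian. The row $(u_1(j+r),\dots,u_r(j+r))$ is the $j$-th row of $MU$. Therefore
\[
C_1(u)=\det U,\qquad C_{k+1}(u)=\pm\Delta_k\det U,\qquad C_k(u,1)=\pm\Delta_k'\det U,
\]
where $u=(u_1,\dots,u_r)$ and $1$ is the constant sequence. To see the last equality, multiply the first $r$ columns on the right by $U^{-1}$ and subtract their sum from the last column. Now \eqref{eq:eigvec} and \eqref{eq:w} give
\[
m_{abc}(\mu_x)=c(x)\prod_{i<j}|x_i-x_j|\cdot I(x_1,\dots,x_r),
\]
where for any $s$
\[
I(x_1,\dots,x_s)=\int_{(\mathbb P^{r-1})^s}\prod_{j=1}^r\bigl|C_j(u_1,\dots,u_s)\,C_j(u_1,\dots,u_s,1)\bigr|^{-1/2}du_1\cdots du_s .
\]

This integral factorises by a Darboux transformation. Put $b_j=u_1(j+1)/u_1(j)$, so that $b_{j+r}=b_j$ and $b_1\cdots b_r=x_1$. Define
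\[
(\Lambda f)(j)=\frac{f(j+1)-b_jf(j)}{1-b_j},\qquad\varrho=\prod_{j=1}^r|1-b_j|,\qquad\upsilon=\prod_{j=1}^r|u_1(j)| .
\]
Then $\Lambda u_1=0$ and $\Lambda1=1$. Row operations give
\[
\prod_{j=1}^r|C_j(u_1,f_1,\dots,f_p)|=\upsilon\varrho^{\,p}\prod_{j=1}^r|C_j(\Lambda f_1,\dots,\Lambda f_p)| .
\]
On the space of sequences with $f(j+r)=x_if(j)$ we have $|\det\Lambda|=|x_i-x_1|/\varrho$. Make the substitution $u_i\mapsto\Lambda u_i$ for $i\ge2$. The Casoratians contribute the factor $\upsilon^{-1}\varrho^{-s+1/2}$, and the measures contribute $\varrho^{s-1}\prod_{i\ge2}|x_i-x_1|^{-1}$. The product $\upsilon^{-1}\varrho^{-1/2}$ is the integrand of $I(x_1)$. Hence
\[
I(x_1,\dots,x_s)=\prod_{i\ge2}|x_i-x_1|^{-1}\cdot I(x_1)\,I(x_2,\dots,x_s),
\]
and so $m_{abc}(\mu_x)=c(x)\prod_iI(x_i)$.

In the coordinates $b_j$ we have $I(z)=c\,|z|^{-1/4}\kappa^{*r}(z)$, where $\kappa(b)=|b|^{1/4}|1-b|^{-1/2}$ and the convolution is taken on the group $\C^\times$. The function $\kappa$ is integrable on $\C^\times$ and is bounded outside any neighbourhood of $1$. If $b_1\cdots b_r=z$ stays away from $1$, then so does at least one $b_j$. Bounding that factor by a constant and integrating over the others, we see that $I$ is locally bounded on $\C\setminus\{0,1\}$.
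\end{proof}

\subsection{Compactness}
\begin{prop}\label{prop:compact}
The operator $Q(x)$ is compact for every $x\in\Omega'$.
\end{prop}
\begin{proof}
Let $Z$ be the conjugacy class of $x$. The elements $\gamma(M)^{-1}\gamma(M')$ with $M,M'\in Z$ form an irreducible constructible subset of $SL_r(\C)^d$. This subset contains the identity and is stable under inversion. By \cite[Proposition 2.2]{Bor} it generates a closed connected subgroup, which is the product of finitely many copies of the subset.

Taking $M=x$ and $M'=x+te_{1r}$, we see that the Lie algebra of this subgroup contains $e_{1r}\otimes\zeta$, where $\zeta=((\xi_j-x_1)^{-1})_j\in\C^d$. By invariance under conjugation it contains $\mathfrak{sl}_r\otimes\zeta$, and hence $\mathfrak{sl}_r\otimes\zeta^p$ for all $p\ge1$. The coordinates of $\zeta$ are distinct and nonzero, so its powers span $\C^d$. Thus the subgroup is the whole of $SL_r(\C)^d$.

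It follows that for some $k$ the product map $(Z\times Z)^k\to SL_r(\C)^d$ is dominant, and so is a submersion outside a null set. Hence $\lambda=(\check\mu_x*\mu_x)^{*k}$ is absolutely continuous on $SL_r(\C)^d$, say $\lambda=\eta\,dg$. We have $m(\lambda)\le m(\mu_x)^{2k}<\infty$, so $\eta$ is finite almost everywhere by \eqref{eq:w}. It is enough to prove that $W_\lambda=(Q(x)^*Q(x))^k$ is compact.

Choose increasing compact sets $\Sigma_s$ whose interiors exhaust $SL_r(\C)^d$, and put
\[
\eta_s(g)=s\int_{\bar G}\mathbf 1_{\Sigma_s}(h^{-1}gh)\,dh,\qquad\lambda_s=\min(\eta,\eta_s)\,dg .
\]
The measures $\lambda_s$ and $\lambda-\lambda_s$ are admissible, and $\eta_s$ increases to $\infty$ everywhere. By \eqref{eq:w} and dominated convergence, $m(\lambda-\lambda_s)\to0$. So $W_{\lambda_s}\to W_\lambda$ in norm by Lemma \ref{lem:norm}.

For $f\in\cH$ we have
\[
|W_{\lambda_s}f|\le s\,\av\int_{\Sigma_s}\Pi_0(g)|f|\,dg .
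\]
As $|f|$ is invariant, we may convolve $\mathbf 1_{\Sigma_s}dg$ on the right with a bounded compactly supported probability density on the diagonal subgroup, without changing the integral. The result is a bounded compactly supported density on $\bar G^J$. Since $\bar G^J$ acts transitively on the compact manifold $Y$, such a density acts by an integral operator with bounded kernel. So the integral is at most $Cv_0\int_Y|f|v_0$. By \eqref{eq:av},
\[
|W_{\lambda_s}f|\le C\langle|f|,\phi\rangle\,\phi\le C\|f\|\,\phi\qquad\text{almost everywhere.}
\]
For an orthonormal basis $(f_i)$ this gives $\sum_i|W_{\lambda_s}f_i|^2\le C^2\phi^2$ almost everywhere. Thus $W_{\lambda_s}$ is a Hilbert--Schmidt operator, and $W_\lambda$ is compact.
\end{proof}

\subsection{Dependence on the conjugacy class}\label{sec:smooth}
Fix $e\in\cH$ and put $\ell(u)=\langle\av u,e\rangle=\int_Yu\bar e$. This is a continuous functional on $V$, invariant under the diagonal subgroup. For $u\in V$ the function $F(g)=\ell(\Pi(g)u)$ is smooth on $G^d\subset G^J$. If $|u|\le Cv_0$, then by \eqref{eq:formal}
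\begin{equation}\label{eq:abs}
\langle Q(x)\av u,e\rangle=\int F\,d\mu_x,\qquad\int|F|\,d\mu_x\le C\langle W^0_{\mu_x}\phi,|e|\rangle .
\end{equation}
By Lemmas \ref{lem:norm} and \ref{lem:rigid}, the last expression is locally bounded on $\Omega$. Left invariant derivatives of $F$ are functions of the same form, so the same bound holds for them.

Derivatives along the first row of $x+N$ are left invariant derivatives with bounded coefficients. Indeed,
\[
(\xi_j-x-N)\,\frac{e_{1b}}{x_1-\xi_j}=-e_{1b}.
\]
Writing $\Pi_{x,N}=\Pi(\gamma(x+N))$, we deduce that
\begin{equation}\label{eq:row}
\frac{\partial\Pi_{x,N}}{\partial x_1}=\Pi_{x,N}L_{11}(x_1),\qquad\frac{\partial\Pi_{x,N}}{\partial N_{1b}}=\Pi_{x,N}L_{1b}(x_1)\quad(b>1).
\end{equation}
The same formulas hold for the antiholomorphic derivatives.

\begin{Lem}\label{lem:limit}
For $u\in V$, the function $\langle Q(x)\av u,e\rangle$ extends to a smooth symmetric function on $\Omega$, and
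\[
\varpi\bar\varpi\,\langle Q(x)\av u,e\rangle\big|_{x=(z,\dots,z)}=c\,\epsilon(z)\,\ell(u).
\]
Here $c$ is the constant from \eqref{eq:HC}, and $\epsilon(z)$ is the unitary scalar $\Pi(\gamma(z\cdot1))$.
\end{Lem}
\begin{proof}
Choose smooth compactly supported functions $0\le\eta_s\le1$ on $G^d$ that equal $1$ on any given compact set for large $s$, and whose left invariant derivatives of each order are bounded uniformly in $s$. Convolutions of indicator functions of large compact sets with a fixed bump function have these properties.

The function $M\mapsto(\eta_sF)(\gamma(M))$, extended by zero, is smooth and compactly supported. So $\Theta_s(x)=\int\eta_sF\,d\mu_x$ is smooth and symmetric, and satisfies \eqref{eq:HC}. On $\Omega'$ it converges pointwise to $\int F\,d\mu_x$.

By \eqref{eq:row}, \eqref{eq:abs} and dominated convergence, each sequence $\partial_1^p\bar\partial_1^q\Theta_s$ converges in $L^1_{\rm loc}(\Omega)$. By symmetry, so does $\partial_i^p\bar\partial_i^q\Theta_s$ for every $i$. Multiply by a cut-off function and take Fourier transforms. The transforms then converge uniformly after multiplication by any polynomial, so $\Theta_s$ converges in $C^\infty(\Omega)$. We may therefore pass to the limit in \eqref{eq:HC}.
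\end{proof}

\begin{Lem}\label{lem:ode}
For $u\in V$ we have
\[
\sum_{k=0}^r(-\partial_1)^{r-k}\bigl\langle Q(x)\av S_k(x_1)u,\,e\bigr\rangle=0 .
\]
The same holds with $\bar\partial_1$ and $\overline{S_k(x_1)}$ in place of $\partial_1$ and $S_k(x_1)$.
\end{Lem}
\begin{proof}
Fix distinct $x_2,\dots,x_r$ and a test function $\varphi(x_1)$. We regard $\cD$ as an operator in $z=x_1$. It commutes with the diagonal action of $K$. So the pairing of the left hand side with $\varphi$ equals
\[
\int_\C\int_K\int_{\mathfrak n}\ell\bigl(\Pi_{x,N}\,\cD(\varphi u_h)\bigr)\,dN\,dh\,dx_1,\qquad u_h=\Pi(h)^{-1}u .
\]
Expand the row determinant along its first row:
\[
\cD=(\partial_z+L_{11})\cD_1+\sum_{b>1}L_{1b}\cD_b .
\]
By \eqref{eq:row}, the integrand equals
\[
\frac{\partial}{\partial x_1}\ell\bigl(\Pi_{x,N}\cD_1(\varphi u_h)\bigr)+\sum_{b>1}\frac{\partial}{\partial N_{1b}}\ell\bigl(\Pi_{x,N}\cD_b(\varphi u_h)\bigr).
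\]
By the estimate in \eqref{eq:abs}, these derivatives and the functions being differentiated are all integrable. Hence the integral is zero. The antiholomorphic case is identical.
\end{proof}

\subsection{Commutativity}
\begin{proof}[Proof of Theorem \ref{thm:Q}]
For a continuous function $\varphi\ge0$ with compact support in $\Omega'$, put $Q(\varphi)=\int\varphi(x)Q(x)\,dx$. By the Schur decomposition,
\[
Q(\varphi)=\int\tilde\varphi(M)\,\Pi(\gamma(M))\,dM
\]
for a conjugation invariant function $\tilde\varphi\ge0$.

Let $A$ and $B$ be matrices whose difference $D=A-B$ is invertible. Then
\[
(t-B)^{-1}(t-A)=1-(t-B)^{-1}D,\qquad(t-A)(t-B)^{-1}=1-D(t-B)^{-1}.
\]
So the matrices $A'=D^{-1}AD$ and $B'=D^{-1}BD$ satisfy
\[
\gamma(B)^{-1}\gamma(A)=\gamma(A')\gamma(B')^{-1}.
\]
In the coordinates $(D,A)$, the map $(A,B)\mapsto(A',B')$ is $(D,A)\mapsto(D,D^{-1}AD)$. It is therefore invertible almost everywhere and preserves the Lebesgue measure. It also preserves both conjugacy classes. By \eqref{eq:formal},
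\[
Q(\varphi')^*Q(\varphi)=Q(\varphi)Q(\varphi')^*
\]
for all $\varphi$ and $\varphi'$. Thus each $Q(\varphi)$ is normal, and by Fuglede's theorem these operators generate a commutative von Neumann algebra.

The family $Q(x)$ is locally bounded, and it is weakly continuous by Lemma \ref{lem:limit}. So each $Q(x)$ is a weak limit of operators $Q(\varphi)$ and belongs to this algebra. It is compact by Proposition \ref{prop:compact}.

Finally, suppose that all $Q(x)$ annihilate $e$. Then so do their adjoints, and Lemma \ref{lem:limit} gives $\langle\av u,e\rangle=0$ for all $u\in V$. Hence $e=0$.
\end{proof}

\subsection{The joint eigenvectors}
By Theorem \ref{thm:Q}, the space $\cH$ has an orthonormal basis $(e_i)$ of joint eigenvectors of the operators $Q(x)$. Let $e$ be one of them, with eigenvalue $\beta(x)$, and let $\ell\ne0$ be the corresponding functional on $V$. Then $\langle Q(x)\av u,e\rangle=\beta(x)\ell(u)$. By Lemma \ref{lem:limit}, the function $\beta$ is smooth and symmetric on $\Omega$, and
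\begin{equation}\label{eq:wr}
\varpi\bar\varpi\beta(z,\dots,z)=c\,\epsilon(z)\ne0 .
\end{equation}

\medskip\noindent\textit{Proof of part 1.}
We claim that $\beta$ satisfies no nonzero linear equation in $\partial_1$ of order less than $r$ with coefficients rational in $x_1$. Suppose that it does. Differentiating the equation and using symmetry, we find rational functions $c_k$ such that
\[
\partial_i^{r-1}\beta=\sum_{k<r-1}c_k(x_i)\,\partial_i^k\beta\qquad\text{for all }i.
\]
The same relations hold for $\bar\varpi\beta$. Since $\varpi=\pm\det(\partial_i^{k-1})$, they force $\varpi\bar\varpi\beta$ to vanish at a generic point of the diagonal. This contradicts \eqref{eq:wr}.

Lemma \ref{lem:ode} now reads
\begin{equation}\label{eq:beta}
\sum_{k=0}^r(-\partial_1)^{r-k}\bigl(\ell(S_k(x_1)u)\,\beta\bigr)=0 .
\end{equation}
If $\ell(u)=0$, this equation has order less than $r$. So it is trivial, which means that $\ell(S_k(z)u)=0$ for all $k$ and $z$. The same argument applies to the conjugate operators. Thus $\cG$ preserves $\ker\ell$, and there is a character $\chi$ with $\ell(Su)=\chi(S)\ell(u)$ for all $S\in\cG$.

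Let $\chi_i$ be the character obtained from $e_i$, and write $u_i=\langle\av u,e_i\rangle$. Since $S$ commutes with the diagonal subgroup, we have $\langle\av Su,\av v\rangle=\langle\av u,\av S^*v\rangle$ for $u,v\in V$. In coordinates,
\[
\sum_i\bigl(\chi_i(S)-\overline{\chi_i(S^*)}\bigr)u_i\bar v_i=0 .
\]
The sequences $\chi_i(S)u_i$ and $\chi_i(S^*)u_i$ are square summable, being the coordinates of $\av Su$ and $\av S^*u$. As $\av V$ is dense, we conclude that $\chi_i(S^*)=\overline{\chi_i(S)}$. The relation $\ell(S^*u)=\chi(S^*)\ell(u)$ then says that $Se=\chi(S)e$ as distributions on $Y$.

It remains to cover the matrices $X$ that have a zero column. Let $u$ be a test section on the product of the whole matrix space with $Y_\infty$. The integral
\[
u_\theta(X)=\int_T\theta(t)^{-1}|\det t|^{r/2}u(Xt)\,dt
\]
converges when all the columns of $X$ are nonzero, and it defines an element of $V$. The map $u\mapsto u_\theta$ commutes with the operators $E^{(j)}_{ab}$ and their conjugates. The function $e$ is locally integrable, and $\int u\bar e=\ell(u_\theta)$. So the equations $Se=\chi(S)e$ hold on the whole matrix space, and in particular on $GL_d(\C)/P$.

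\medskip\noindent\textit{Proof of part 3.}
By \eqref{eq:beta} and symmetry, $\cD_\chi^\dagger\beta=0$ in each variable. For a holomorphic operator $S\in\cG$, part 1 gives $\chi(\bar S)=\chi((S^t)^*)=\overline{\chi(S^t)}$. In view of \eqref{eq:transp}, the antiholomorphic version of \eqref{eq:beta} becomes $\cD_\chi\bar\beta=0$ in each variable.

Let $\mathcal V$ be the space of holomorphic solutions of $\cD_\chi$ near a base point $z_0$, with its monodromy action. The solutions of $\cD^\dagger_\chi$ form the dual representation. A function $f(z)$ with $\cD_\chi^\dagger f=0$ and $\cD_\chi\bar f=0$ is locally an element of $\mathcal V^*\otimes\overline{\mathcal V}=\operatorname{Hom}(\mathcal V,\overline{\mathcal V})$. It extends to a single valued function on $\C\setminus\{\xi_1,\dots,\xi_d\}$ exactly when it commutes with the monodromy. Let $\mathcal I$ be the space of these functions. Then $\beta\in\mathcal I^{\otimes r}$.

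On $\mathcal I^{\otimes r}$, the value of $\varpi\bar\varpi$ at $(z_0,\dots,z_0)$ is a multiple of the polarisation of the polynomial
\[
f\longmapsto\det\bigl(\partial^p\bar\partial^qf(z_0)\bigr)_{p,q=0}^{r-1}.
\]
By \eqref{eq:wr}, this polynomial is not identically zero on $\mathcal I$. It equals the determinant of $f\colon\mathcal V\to\overline{\mathcal V}$ times two nonzero Wronskians. Hence some $f\in\mathcal I$ is an isomorphism of the monodromy representations $\mathcal V$ and $\overline{\mathcal V}$.

\medskip\noindent\textit{Proof of part 2.}
Suppose that the numbers $\chi_i(a_k)$ stay bounded for infinitely many $i$. Passing to a subsequence, we may assume that the operators $\cD_{\chi_i}$ converge. Near $(z_0,\dots,z_0)$, the eigenvalue $\beta_i$ is a linear combination of products of solutions of $\cD_{\chi_i}^\dagger$ and conjugates of solutions of $\cD_{\chi_i}$. If we normalise the solutions by their initial data at $z_0$, these products converge, with all derivatives, to linearly independent functions.

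On the other hand, $\beta_i(x)\to0$ for every $x\in\Omega'$, because $Q(x)$ is compact. So the coefficients of the linear combinations tend to zero. Then $\varpi\bar\varpi\beta_i(z_0,\dots,z_0)\to0$, which contradicts \eqref{eq:wr}. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Concluding remarks and observations}
The identity of section \ref{sec:dual} shows that, up to elementary factors, $\cD_\chi$ is the Laplace transform of the operator obtained by applying $\chi$ to \eqref{eq:gen}. The latter is the oper with an irregular singularity that describes the spectrum in \cite{FFR}. Thus the absence of monodromy in finite dimensional representations is replaced here by a reality condition. As a by-product, part 2 shows that there are infinitely many distinct operators $\cD_\chi$ with real monodromy for every $\xi$, $\pi$ and $\theta$.

When $\theta$ and the inducing character are trivial, the operator $W_\lambda$ from the proof of Proposition \ref{prop:compact} has a kernel that is positive almost everywhere. By the Perron--Frobenius theorem for compact operators, its largest eigenvalue is simple. So the argument shift system has a positive ground state, which singles out one real oper for each $\xi$.

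Several questions remain open. We expect, as in \cite{FFR} and in the conjectures of \cite{EFK1}, that the spectrum is simple and that for generic parameters it contains every operator with real monodromy and the appropriate local behaviour. We have not shown that every square integrable distributional eigenvector of $\cG$ is an eigenvector of the operators $Q(x)$. The complementary series are also not covered, because our estimates use a realisation in square integrable half-densities.

Finally, the dual pair $(GL_r,GL_d)$ is special to type $A$. For another complex simple group, a natural candidate to replace \eqref{eq:idea} is the integral of $\pi(\exp X)$ over the intersection of the minimal nilpotent orbit with a hyperplane $\langle\xi,X\rangle=\mathrm{const}$. We do not know whether this operator is bounded in general.

\end{document}
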